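\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Frobenius Strata in Characteristic Two]
{Frobenius Strata of Vector Bundles on Curves in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

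\begin{abstract}
Consider a smooth projective curve of genus $g\ge2$ in characteristic 2.
In every rank and degree, we determine which Harder--Narasimhan polygons
occur for Frobenius pull-backs of stable bundles, and we compute the
dimension of each of the corresponding strata. We also find the
irreducible components of the locus of stable bundles destabilized by
Frobenius. The curve is arbitrary throughout.
\end{abstract}
\maketitle

\section{Introduction and Results}

Let $\Bbbk$ be an algebraically closed field of characteristic 2, and let
$X$ be a smooth projective curve of genus $g\ge2$ over $\Bbbk$, with
canonical bundle $\Omega$ and relative Frobenius morphism
$$F:X\longrightarrow X'.$$
Fix integers $r\ge2$ and $d$, and put $\mu=d/r$ and $\gamma=g-1$. The
moduli space $\M$ of stable bundles of rank $r$ and degree $d$ on $X'$ has
dimension $\gamma r^2+1$.

A {\em polygon} $P$ is a sequence of pairs of integers $(r_i,d_i)$,
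$1\le i\le m$, with $r_i>0$, with sum $(r,2d)$, and with strictly
decreasing slopes $\mu_i=d_i/r_i$. The {\em Frobenius stratum}
$S_P\subset\M$ consists of the $V$ for which $F^*V$ has Harder--Narasimhan
polygon $P$. Its expected codimension is
$$c(P)=\sum_{i<j}r_ir_j(\mu_i-\mu_j+\gamma).$$

Joshi and Xia \cite{JX} found the destabilized bundles when $g=r=2$ and $d$
is odd; for even $d$ see Laszlo and Pauly \cite{LP}. Joshi, Ramanan, Xia
and Yu \cite{JRXY} settled rank 2 in every genus. They listed the non-empty
strata and showed that these are irreducible of the expected codimension.
In higher rank, the most unstable stratum in even rank is understood
through the work of Sun \cite{Su} and of Liu and Zhou \cite{LZ}. The whole
stratification has been worked out for certain small values of the rank,
genus and characteristic; see Li \cite{Li} and the references in
\cite{LiZ}. Joshi and Pauly \cite{JP} pose the problem of describing all
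the strata, and in particular of deciding which polygons occur. We answer
the last question in characteristic 2.

\begin{thm}\label{thm:1}
The stratum $S_P$ is non-empty if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $|\mu_i-2\mu|<g-1$ for all $i$;
\item[(b)] $m=2$, $\mu_1=2\mu+(g-1)$ and $\mu_2=2\mu-(g-1)$.
\end{enumerate}
Every non-empty stratum has an irreducible component of codimension $c(P)$.
\end{thm}

Case (b) is the known stratum of direct images $F_*C$, with $C$ stable of
rank $r/2$. For $g=r=2$ it is the only destabilized stratum, and one
recovers the classification of \cite{JX}. The necessity of (a) or (b)
follows quickly from \cite{Su}. The new assertion is the existence in
case (a).

In higher rank a stratum can have further components, of larger dimension.
To compute $\dim S_P$ we need some notation. The {\em class} of a coherent
sheaf is the pair (rank, degree). A non-zero torsion class has slope
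$+\infty$. Put
$$\chi\bigl((a,b),(a',b')\bigr)=ab'-a'b-\gamma aa',\qquad (a,b)^\flat=(a,b/2).$$
A {\em type} is an $m\times m$ matrix $\tau=(\tau_{ij})$ of classes of
coherent sheaves on $X$ such that the diagonal entries have even degree,
and such that $\tau_{ij}=(a,b)$ with $i<j$ implies
$\tau_{ji}=(a,b-2\gamma a)$. A set of positions is a {\em lower set} if,
along with $(i,j)$, it contains every $(k,l)$ with $k\le i$ and $l\le j$.
It is {\em symmetric} if it is invariant under transposition. We call
$\tau$ {\em admissible for $P$} if its $i$-th row has sum $(r_i,d_i)$ for
each $i$, and
\begin{enumerate}
\item[(A1)] each sum $\tau_{i1}+\dots+\tau_{ij}$ is zero or has slope
$\le\mu_i$;
\item[(A2)] the sum of the entries in any symmetric lower set is zero, is
$(r,2d)$, or has slope $<2\mu$.
\end{enumerate}
Finally put
$$\sigma_{ij}=\sum_{k\le i,\ l\le j}\tau_{kl},\qquad
D(\tau)=-\sum_{i<j}\chi(\tau_{ij},\sigma_{ij})
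-\sum_j\chi(\tau_{jj}^\flat,\sigma_{jj}^\flat).$$

\begin{thm}\label{thm:2}
Finitely many types are admissible for $P$. The stratum $S_P$ is a disjoint
union of non-empty irreducible constructible sets $S(\tau)$, one for each
admissible type, and $\dim S(\tau)=D(\tau)+1$.
\end{thm}

\begin{cor}
If $S_P\ne\emptyset$, then $\dim S_P=1+\max D(\tau)$, the maximum being
over the admissible types. The components of largest dimension correspond
to the types attaining the maximum. In particular, their dimension and
their number depend on $X$ only through its genus.
\end{cor}

For polygons with two sides the picture of \cite{JRXY} persists. For
$0<s<r$, let $\M_s\subset\M$ be the set of $V$ such that $F^*V$ has a
subsheaf of rank $s$ and slope $>2\mu$.

\begin{thm}\label{thm:3}
\begin{enumerate}
\item If $m=2$ and $S_P\ne\emptyset$, then $S_P$ is irreducible of
codimension $c(P)$. Its closure is the set of $V$ such that $F^*V$ has a
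subsheaf of class $(r_1,d_1)$.
\item The set $\M_s$ is empty exactly when $g=2$, $r\ge3$, $r\mid 2d$ and
$s\in\{1,r-1\}$. The non-empty $\M_s$ are pairwise distinct, and they are
the irreducible components of the locus where $F^*V$ is not semi-stable.
Their codimensions are
$s(r-s)\gamma+r\lfloor 2s\mu\rfloor+r-2sd$.
\end{enumerate}
\end{thm}

Twisting by line bundles shows that the statements on non-emptiness and
codimension also hold for a fixed determinant. We do not determine the
closure relations among the $S(\tau)$, so for $m\ge3$ we do not list the
components of $S_P$ of smaller dimension. In Section~\ref{sec:ex} we show
that reducible strata occur in rank 4 on every curve, and that the obvious
analogue of Theorem~\ref{thm:1} fails in every odd characteristic.

In Section 2 we build all filtrations of Frobenius pull-backs by successive
extensions. The main difficulty is to show that the resulting bundles on
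$X'$ can be stable, and this is done in Section 3. The problem is akin to
Beauville's conjecture on direct images of general bundles \cite{Be,CLV},
for a reducible cover of $X'$ whose components are copies of $X'$ and $X$.
Condition (A2) is similar in form to Bozec's semi-stability criterion for
components of the global nilpotent cone \cite{Bo}.

\section{Flags, Extensions and the Frobenius Morphism}

We use three known facts.
\begin{itemize}
\item The stack of coherent sheaves of class $v$ on $X$ or $X'$ is smooth
and irreducible of dimension $-\chi(v,v)$ \cite{La}. If the rank is
positive, its general point is a stable bundle.
\item For flat families $A$ and $B$, the extensions $0\to A\to H\to B\to0$
form a vector bundle stack of relative dimension $-\chi(B,A)$ over the base
\cite[\S3]{GHS}.
\item If $C$ is a stable bundle on $X$, then $F_*C$ is stable \cite{Su}.
Its slope is $(\mu(C)+\gamma)/2$.
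\end{itemize}

Let $\D$ be the sheaf of $\OO_{X'}$-linear endomorphisms of $\OO_X$.
Locally $\D=\OO_X\oplus\partial\,\OO_X$, where $\partial$ is
differentiation in an \'etale coordinate and $\partial^2=0$. By Cartier
descent \cite{Ka}, $F^*$ identifies coherent sheaves on $X'$ with coherent
$\D$-modules. The functor $\Ind G=\D\otimes_{\OO_X}G$ is exact, and there
is an exact sequence
$$0\longrightarrow G\longrightarrow\Ind G\longrightarrow
G\otimes\Omega^{-1}\longrightarrow0.$$
The horizontal sections $\partial G$ map bijectively to the quotient. Hence
\begin{equation}\label{eq:adj}
\Ind(C\otimes\Omega)=F^*F_*C,\qquad
\Hom(F_*C,V)=\Hom(C\otimes\Omega,F^*V).
\end{equation}

A {\em flag} $\E$ consists of a coherent sheaf $V$ on $X'$ and coherent
subsheaves
$$0=E_0\subset E_1\subset\dots\subset E_m=E=F^*V.$$
For $k\le l$ define the $\OO_X$-module
$E_{kl}=\{s\in E_k:\partial s\in E_l\}$.

A {\em cell} is a pair $(i,j)$ with $1\le i\le j\le m$. Cells are ordered
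componentwise. For $i<j$ and a sheaf $C$ on $X$, let $\Delta_{ij}(C)$ be
the flag on $F_*C$ whose $k$-th step is $0$ for $k<i$, is $C\otimes\Omega$
for $i\le k<j$, and is everything for $k\ge j$. For a sheaf $W$ on $X'$,
let $\Delta_{jj}(W)$ be the flag on $W$ which jumps from $0$ to $F^*W$ at
step $j$.

We say that $\E$ is {\em bounded by} $(j,j)$ if $E=E_j$. For $0\le i<j$, it
is bounded by $(i,j)$ if $E=E_j=E_{j-1}+\partial E_i$. Thus the bounds
$(0,j)$ and $(j-1,j-1)$ mean the same thing.

\begin{prop}\label{prop:peel}
Giving a flag $\E$ bounded by a cell $(i,j)$ is equivalent to giving a flag
$\E'$ bounded by $(i-1,j)$ together with an extension
$$0\to V'\to V\to W\to0\quad(i=j),\qquad
0\to E'_i\to H\to C\otimes\Omega\to0\quad(i<j).$$
Writing $\Delta$ for $\Delta_{jj}(W)$ or $\Delta_{ij}(C)$, there are exact
sequences
$$0\to E'_{kl}\to E_{kl}\to(\Delta)_{kl}\to0\qquad(k\le l).$$
\end{prop}

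\begin{proof}
If $i=j$, let $V'$ be the descent of the $\D$-module
$E_{j-1}+\partial E_{j-1}$, with the induced flag. The assertions are then
immediate.

Let $i<j$. Put $C=E/(E_{j-1}+\partial E_{i-1})$, and let
$\pi:E\to F^*F_*C$ be the pull-back of the adjoint map $V\to F_*C$. For
$s\in E_{j-1}$, the element $\pi(s)$ is the image of $\nabla s$ in
$C\otimes\Omega$, where $\nabla$ is the canonical connection. Since
$E=E_{j-1}+\partial E_i$, we get
$$\pi(E_{i-1})=0,\qquad\pi(E_i)=\pi(E_{j-1})=C\otimes\Omega.$$
In particular $\pi$ is onto. Let $E'=\ker\pi$, with the induced flag, and
let $H=E_i$. A section of $E'$ has the form $a+\partial b$ with
$a\in E_{j-1}$ and $b\in E_{i-1}\subset E'$. So $a\in E'$, and $\E'$ is
bounded by $(i-1,j)$. By the five lemma,
\begin{equation}\label{eq:push}
E=(E'\oplus\Ind H)/\Ind E'_i,\quad E_k=E'_k\ \ (k<i),\quad
E_k=E'_k+H\ \ (i\le k<j).
\end{equation}
Conversely, given $\E'$ and $H$, these formulas define a flag bounded by
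$(i,j)$. For it $E_{j-1}+\partial E_{i-1}=E'+H$, so the two constructions
are inverse. Finally, $E_{kl}\to(\Delta)_{kl}$ is onto: the target is zero
for $l<j$, and $E_{kl}=E_k$ for $l\ge j$.
\end{proof}

Apply the proposition successively at the cells
$$(m,m),\ (m-1,m),\ \dots,\ (1,m),\ (m-1,m-1),\ \dots,\ (1,1).$$
This attaches to any flag sheaves $W_j$ and $C_{ij}$. Its {\em type} is
given by $\tau_{jj}=[F^*W_j]$, and by $\tau_{ij}=[C_{ij}\otimes\Omega]$ and
$\tau_{ji}=[C_{ij}]$ for $i<j$. At the generic point of the curve all the
extensions split, so there the flag is the direct sum of the
$\Delta_{jj}(W_j)$ and the $\Delta_{ij}(C_{ij})$.

Let $\mathcal R_i$ be the stack of filtered sheaves
$0=R_0\subset\dots\subset R_m=R$ on $X$ with $[R_j/R_{j-1}]=\tau_{ij}$,
together with a sheaf $W$ on $X'$ and an isomorphism
$R_i/R_{i-1}\cong F^*W$. It is smooth and irreducible.

\begin{cor}\label{cor:Z}
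\begin{enumerate}
\item A flag has type $\tau$ if and only if $[E_{kl}]=\sigma_{kl}$ for all
$k\le l$.
\item The flags of type $\tau$ are the $\Bbbk$-points of a smooth
irreducible stack $Z(\tau)$ of dimension $D(\tau)$, which carries a flat
family of flags.
\item For a flag of type $\tau$ and a symmetric lower set $\Lambda$, there
is a subsheaf of $V$ whose pull-back has class
$\sum_{(i,j)\in\Lambda}\tau_{ij}$.
\item Taking $E_i/E_{i-1}$ defines a surjective morphism
$Z(\tau)\to\mathcal R_i$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The formula holds for each $\Delta$ and is additive. The $\sigma_{kl}$
with $k\le l$ determine the entries above the diagonal and the row sums,
hence $\tau$.

(2) Let $Z(\tau)$ be the tower of stacks of sheaves and extensions given by
Proposition~\ref{prop:peel}. At a cell with $i<j$ we have
$[H]=\sigma_{ij}$, so the dimension grows by
$-\chi(\tau_{ij},\sigma_{ij})$. At $(j,j)$ it grows by
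$-\chi(\tau_{jj}^\flat,\sigma_{jj}^\flat)$.

(3) Going up the tower, we construct a subflag whose type is $\tau$ on
$\Lambda$ and zero elsewhere. At a cell outside $\Lambda$, keep the subflag
already constructed. At a cell $(i,j)\in\Lambda$ with $i<j$, every earlier
cell contributing to $E'_i$ lies in $\Lambda$. So the subflag has $i$-th
step $E'_i$, and we apply \eqref{eq:push} to it with the same $H$. At a
cell $(j,j)\in\Lambda$, all earlier cells lie in $\Lambda$, and we take the
whole flag built so far.

(4) The tower induces the required filtration on $E_i/E_{i-1}$. Cells not
involving $i$ can be added as direct summands, so for surjectivity we may
ignore them. Given a point of $\mathcal R_i$, start with $F_*R_{i-1}$ and
the steps $E_k=R_k\otimes\Omega$ for $k<i$. Obtain $R_i$ from the equality
$\Ext^1(W,F_*R_{i-1})=\Ext^1(F^*W,R_{i-1})$. Obtain $R_j$ for $j>i$ from
the surjectivity of $\Ext^1(R_j/R_{j-1},E'_i)\to\Ext^1(R_j/R_{j-1},R_{j-1})$.
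\end{proof}

By (1) and generic flatness, the type is a constructible function on any
family of flags of finite type. In particular it takes finitely many values
there.

\begin{prop}\label{prop:two}
Let $m=2$, and fix the classes of $V$ and $E_1$. The stack of flags with
$V$ stable or torsion has dimension at most
$$\delta=-\chi(V,V)+\chi(E_1,E/E_1).$$
In the stable case it is empty or irreducible of dimension $\delta$, and if
$2\rk E_1\le\rk V$ its general point has $W_1=0$.
\end{prop}

\begin{proof}
Write $C=C_{12}$ and $G=C\otimes\Omega$, so that
$$[V]=[W_1]+[F_*C]+[W_2],\quad [E_1]=[F^*W_1]+[G],\quad
[E/E_1]=[C]+[F^*W_2].$$
We have $\chi(F^*W,C)=\chi(W,F_*C)$ and $\chi(G,F^*W)=\chi(F_*C,W)$.
Expanding, with $[W_i]=(a_i,b_i)$, gives
$$D(\tau)-\delta=\chi(W_1,W_2)-\chi(F^*W_1,F^*W_2)=a_2b_1-a_1b_2.$$
This is zero if $V$ is torsion. Let $V$ be stable. As $W_1$ is a subsheaf
and $W_2$ a quotient, the expression is negative unless $W_1=0$ or $W_2=0$.
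Now $a_2-a_1=\rk V-2\rk E_1$, and $W_1$ is torsion-free. So only one type
can have dimension $\delta$: that with $W_1=0$ if $2\rk E_1\le\rk V$, and
that with $W_2=0$ otherwise. On the other hand, our stack is a relative
Quot scheme over a smooth stack, so each of its components has dimension at
least $\delta$.
\end{proof}

The next proposition is a dimension count of the kind used for Lange's
conjecture; compare \cite{RT,Te}. For $R\in\mathcal R_i$ and a subsheaf
$R'$, give $R'$ and $R''=R/R'$ the induced filtrations, with graded classes
$v'_j$ and $v''_j$. Put $\rho=\sum_{j\le l}\rk v'_l\,\rk v''_j$.

\begin{prop}\label{prop:row}
\begin{enumerate}
\item Suppose that the general point of $\mathcal R_i$ has a subsheaf with
given classes $v'_j$. Then for $h=\deg-\lambda\rk$, with any real
$\lambda$,
\begin{equation}\label{eq:star}
\sum_l\rk(v'_l)\,h(R''_l)-\sum_j\rk(v''_j)\,h(R'/R'_{j-1})\ \ge\ \gamma\rho.
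\end{equation}
\item If row $i$ has sum $(r_i,d_i)$ and satisfies {\rm(A1)}, then the
general $R\in\mathcal R_i$ is a semi-stable bundle.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We may assume that $W$ is stable or torsion. Let $G_l=R_l/R_{l-1}$. The
dimension of the stack of pairs $G'_l\subset G_l$ exceeds that of the stack
of the $G_l$ by at most $\chi(v'_l,v''_l)$. For $l\ne i$ this is the count
of extensions, and for $l=i$ it is Proposition~\ref{prop:two}.

Suppose $R'_{l-1}\subset R_{l-1}$ and $G'_l\subset G_l$ are given. To build
$R'_l\subset R_l$, first choose the extension $R'_l$ of $G'_l$ by
$R'_{l-1}$. Then choose an extension of $G''_l$ by the push-out
$R_{l-1}+R'_l$ which induces $G_l$. These choices have dimensions
$-\chi(G'_l,R'_{l-1})$ and $-\chi(G''_l,R_{l-1})$. Their sum exceeds
$-\chi(G_l,R_{l-1})$ by $\chi(G'_l,R''_{l-1})$. So the pairs $R'\subset R$
have dimension at most
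$\dim\mathcal R_i+\sum_{j\le l}\chi(v'_l,v''_j)$. The last sum must be
non-negative, which is \eqref{eq:star}.

(2) Suppose not. Take $\lambda=\mu_i$, and let $R'$ be the smallest
subsheaf maximizing $h$. Then $h(R')>0$, every non-zero quotient of $R'$
has $h>0$, and every subsheaf of $R''$ has $h\le0$. So every term on the
left of \eqref{eq:star} is $\le0$, and hence vanishes. Let $j$ be the first
index with $v''_j\ne0$. As $R''$ is torsion-free, $\rk v''_j>0$. Therefore
$R'=R'_{j-1}=R_{j-1}$, contrary to (A1).
\end{proof}

\section{The Stability of Glued Bundles}

An {\em atom} is a line bundle $M$ on $X'$, or a bundle $F_*L$ with $L$ a
line bundle on $X$. Atoms are stable. For $x\in X$ put $U[x]=M(F(x))$ or
$U[x]=F_*(L(x))$ accordingly, so that $U[x]/U$ has length one.

Take finitely many atoms $U_a$, $a\in A$, and finitely many {\em links}
$t$. A link consists of a point $x_t\in X$ and a line
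$$\ell_t\subset\bigoplus_aU_a[x_t]/U_a,$$
and the points $x_t$ are distinct. The {\em glued bundle}
$V\supset\bigoplus U_a$ is the preimage of $\bigoplus\ell_t$. The
{\em support} $A_t\subset A$ of a link is the set of non-zero coordinates
of $\ell_t$. The {\em graph} of $V$ is the bipartite graph joining $t$ to
the elements of $A_t$.

In this section $r$ and $\mu$ are the rank and slope of $V$, and
$f=\deg-\mu\rk$. For $I\subset A$, let $e_I$ be the projection of the
generic fibre onto the summands in $I$. Let $V_I$ be the saturation of
$\bigoplus_{a\in I}U_a$ in $V$. Then
$$f(V_I)=\sum_{a\in I}f(U_a)+\#\{t:A_t\subset I\}.$$
A {\em flow} is a family of real numbers $\phi_{ta}\ge0$, for $a\in A_t$,
with
$$\sum_a\phi_{ta}=1,\qquad\sum_t\phi_{ta}=-f(U_a).$$
If the graph is connected and has a strictly positive flow, then $f(V_I)<0$
for $\emptyset\ne I\ne A$.

We shall study families of glued bundles on the surface $X'\times X$, with
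$q:X'\times X\to X$ the projection to the parameter curve. For a sheaf $\E$
on this surface, let $b(\E)$ be the degree of $c_1(\E)$ on a curve
$\{y\}\times X$.

\begin{prop}\label{prop:pos}
If $\E$ is torsion-free, and is semi-stable of slope $\lambda$ on a general
fibre of $q$, then $\lambda\,b(\E)-\ch_2(\E)\ge0$.
\end{prop}

\begin{proof}
By Faltings \cite{Fa}, for any semi-stable bundle on a curve there is a
non-zero bundle $N$ whose tensor product with it has no cohomology. Choose
such an $N$ on $X'$ for one general fibre. Then $q_*(\E\otimes N)=0$ and
$R^1q_*(\E\otimes N)$ is torsion. By Grothendieck--Riemann--Roch its length
is $\rk N\cdot(\lambda\,b(\E)-\ch_2(\E))$.
\end{proof}

Let $J,J'$ be the Jacobians of $X,X'$. The norm $\Phi:J\to J'$ is the
Frobenius of $J$, and $F^*:J'\to J$ is its Verschiebung. Write $\dagger$
for the adjoint with respect to the principal polarizations, so that
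$\Phi^\dagger=F^*$ and $\Phi\Phi^\dagger=2$. The form
$\langle w,z\rangle=\Tr(w^\dagger z)$ is positive definite on $\Hom(J,J')$
and on $\End J'$, with $|1|^2=2g$ \cite[\S21]{Mu}. The next proof uses the
same device as Serre's refinement of the Weil bound \cite{Se}.

\begin{prop}\label{prop:amgm}
For every $\psi\in\Hom(J,J')$ one has $|\psi F^*-1|^2\ge2g$.
\end{prop}

\begin{proof}
The Verschiebung has non-trivial scheme-theoretic kernel on every non-zero
abelian subvariety of $J'$. So $\theta=\psi F^*-1$ vanishes on no such
subvariety, and is an isogeny. The $2g$ characteristic roots of
$\theta^\dagger\theta$ are positive, with product $(\deg\theta)^2\ge1$.
Their sum is therefore at least $2g$.
\end{proof}

Fix the ranks and degrees of the atoms, and supports whose graph is a
forest. By rescaling the atoms one can bring the lines $\ell_t$ to any
prescribed position with the same supports. So $V$ depends only on a point
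of the variety $B$ which is the product of the Picard varieties of the
atoms and of one copy of $X$ for each link. There is a family of such
bundles over a dense open subset of $B$. ``General'' refers to this family.

\begin{prop}\label{prop:tree}
Let $V$ be a general glued bundle whose graph is a forest.
\begin{enumerate}
\item Every step of the Harder--Narasimhan filtration of $V$ has the form
$V_I$.
\item If the graph is a tree with a strictly positive flow, then $V$ is
stable.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that the graph is a tree with at least two atoms. Let
$K=\Bbbk(B)$ and let $V_K$ be the generic member. In Steps 1--3 we suppose
given a filtration
$$0\subsetneq V^1\subsetneq\dots\subsetneq V^h=V_K,\qquad h\ge2,$$
defined over $K$, of one of two kinds:
\begin{enumerate}
\item[(i)] it is the Harder--Narasimhan filtration;
\item[(ii)] $V_K$ is semi-stable, $h=2$, and $V^1$ has slope $\mu$.
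\end{enumerate}
Let $\lambda_1\ge\dots\ge\lambda_h$ be the slopes of the graded pieces and
put $n=\rk V^1$. Spread the filtration over a dense open set
$B^\circ\subset B$, with semi-stable graded pieces.

\smallskip
\noindent{\sl Step 1: the determinant of $V^1$.}
The map $\det V^1:B^\circ\to\Pic X'$ extends to $B$. By rigidity it is a
sum of morphisms from the factors of $B$. Thus twisting $U_a$ by $u\in J'$
changes $\det V^1$ by $N_au$, for some $N_a\in\End J'$. Moving $x_t$ from
$c_0$ to $c$ changes it by $\psi_t(c-c_0)$, for some
$\psi_t\in\Hom(J,J')$. Twisting all atoms by $u$ twists $V$ by $u$, and so
\begin{equation}\label{eq:sum}
\sum_aN_a=n.
\end{equation}
In case (ii) this uses that the subbundles of slope $\mu$ in a semi-stable
bundle of slope $\mu$ have only finitely many determinants.

Put $n_a=\rk U_a$ and $\theta_a=2N_a/n_a-1$. If $n_a=1$, then
$\theta_a=N_a\Phi F^*-1$. If $n_a=2$, then $N_a$ factors through $F^*$,
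because $F_*L\otimes u=F_*(L\otimes F^*u)$. In both cases
Proposition~\ref{prop:amgm} gives
\begin{equation}\label{eq:norm}
|\theta_a|^2\ge2g.
\end{equation}
The $\theta_a$ are not all equal. Otherwise \eqref{eq:sum} would give
$\theta_a=2n/r-1$, contradicting \eqref{eq:norm}.

\smallskip
\noindent{\sl Step 2: test families.}
Fix a point of $B^\circ$. We either keep all links fixed, and then put
$\epsilon=0$ and choose any $c_0\in X$, or we let one link $t_0$ move, and
then put $\epsilon=1$ and $c_0=x_{t_0}$.

For $w\in\Hom(J,J')$, let $\PP(w)$ be a line bundle on $X'\times X$ with
$b(\PP(w))=0$ whose restriction to $X'\times\{c\}$ is $w(c-c_0)$. By the
theory of correspondences, $\PP(w)\cdot\PP(z)=-\langle w,z\rangle$. The
graph $\Gamma$ of $F$ satisfies $\Gamma\cdot\PP(w)=-\langle\Phi,w\rangle$.

Let $z\in2\Hom(J,J')$ and put
$$w_a=N_a^\dagger z/n_a,\qquad \U_a=U_a\otimes\PP(w_a)\otimes q^*H_a,$$
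where the $H_a$ are line bundles on $X$, of degrees $b_a$, to be chosen.
Let $\Gamma_t=\{F(x_t)\}\times X$ for a fixed link. For the moving link,
whose point on the fibre over $c$ is $c$, let $\Gamma_t=\Gamma$. The spaces
$U_a[x_t]/U_a$ form a line bundle $\mathcal G_{ta}$ on $\Gamma_t$. Its
degree is $b_a$ for a fixed link, and is
$b_a-\langle\Phi,w_a\rangle+\text{const}$ for the moving link. Here and
below, constants are independent of $z$ and the $H_a$.

As the graph is a tree, we can choose the $H_a$ so that for each $t$ the
$\mathcal G_{ta}$, $a\in A_t$, are all isomorphic to one line bundle
$\mathcal G_t$. If $\epsilon=0$ we take all $b_a=0$. Embed $\mathcal G_t$
diagonally in $\bigoplus_{a\in A_t}\mathcal G_{ta}$, and add up the
preimages inside the sheaf of rational sections of $\bigoplus\U_a$. This
gives a torsion-free sheaf $\V$. Since the curves $\Gamma_t$ are distinct,
$$\V\big/\textstyle\bigoplus\U_a=\bigoplus\mathcal G_t.$$
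Generically, $\V$ is the family induced by a map $X\to B$ which sends $c_0$
to the chosen point.

Consider the additive function $\beta=\mu b-\ch_2$. We have
$$\beta(\U_a)=\tfrac12n_a|w_a|^2-f(U_a)\,b_a,\qquad
\beta(\mathcal G_t)=-\deg\mathcal G_t+\text{const},$$
and the constant is zero for a fixed link. We use $\epsilon=1$ only when a
flow is given. Writing
$\deg\mathcal G_t=\sum_a\phi_{ta}\deg\mathcal G_{ta}$ then makes the $b_a$
cancel. In all cases,
$$\beta(\V)=\tfrac12\sum_an_a|w_a|^2+
\epsilon\Bigl(\sum_a\phi_{t_0a}\langle\Phi,w_a\rangle+\text{const}\Bigr).$$

The filtration extends to saturated subsheaves $\V^i\subset\V$. Modulo
fibres of the two projections, $c_1(\V^1)$ is the class of $\PP(\nu)$,
where $\nu=\sum N_aw_a+\epsilon\psi_{t_0}$. Hence
$$\beta(\V^1\otimes\PP(-z))=\beta(\V^1)-\langle\nu,z\rangle+\tfrac12n|z|^2.$$
Apply Proposition~\ref{prop:pos} to $\V^1\otimes\PP(-z)$ and to the
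$\V^i/\V^{i-1}$ for $i\ge2$, and add. With
$Q=n-\sum_aN_aN_a^\dagger/n_a$, the result is
\begin{equation}\label{eq:key}
\tfrac12\langle Qz,z\rangle+\epsilon\Bigl(\Bigl\langle
\sum_a\frac{\phi_{t_0a}}{n_a}N_a\Phi-\psi_{t_0},\,z\Bigr\rangle
+\text{const}\Bigr)\ \ge\ \sum_i(\mu-\lambda_i)\,b(\V^i/\V^{i-1}).
\end{equation}

\smallskip
\noindent{\sl Step 3: equality.}
Take $\epsilon=0$. For general $y$, the restriction of $\V$ to
$\{y\}\times X$ is a direct sum of line bundles of degree zero. So
$b(\V^i)\le0$ and $b(\V)=0$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:key0}
\tfrac12\langle Qz,z\rangle\ \ge\
-\sum_{i<h}(\lambda_i-\lambda_{i+1})\,b(\V^i)\ \ge\ 0.
\end{equation}
Thus the self-adjoint operator $Q$ is positive semi-definite. But
\eqref{eq:sum} and \eqref{eq:norm} give
$$\langle Q\Phi,\Phi\rangle=2\Tr Q
=2\sum_a\Bigl(\Tr N_a-\frac{|N_a|^2}{n_a}\Bigr)
=\sum_a\frac{n_a}2\bigl(2g-|\theta_a|^2\bigr)\le0.$$
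It follows that $Q\Phi=0$. Therefore
\begin{equation}\label{eq:eq}
Q=0,\qquad|\theta_a|^2=2g\quad\text{for all }a.
\end{equation}

\smallskip
\noindent{\sl Step 4: proof of {\rm(1)}.}
We use induction on the number of atoms. If $V_K$ is not semi-stable, its
Harder--Narasimhan filtration is defined over $K$ and we are in case (i).
Take $z=2\Phi$. By \eqref{eq:key0} and \eqref{eq:eq}, $b(\V^1)=0$. So on a
general curve $\{y\}\times X$, the sheaf $\V^1$ is the sum of its
intersections with the isotypic components of $\V$. For general $y$, two
atoms $a,a'$ contribute to the same component only if $w_a=w_{a'}$, that
is, only if $\theta_a=\theta_{a'}$. Let $I$ be the set of atoms where
$\theta_a$ takes one given value. It is a proper subset by Step 1, and
$e_I$ preserves the generic fibre of $\V^1$. Specializing to $c_0$, we see
that $e_I$ preserves the generic fibre of $V^1$ at the chosen point, which
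was arbitrary.

Put $V^1_*=V^1\cap V_{A\setminus I}$. Then $e_I$ identifies
$V^\sharp=(V_I+V^1)/V^1_*$ with a sheaf between $V_I$ and $e_IV$. There are
finitely many such sheaves, and each is a general glued bundle on the atoms
of $I$ whose graph is a forest. The subsheaf $V^1/V^1_*$ is the largest one
maximizing $\deg-\lambda_1\rk$ in $V^\sharp$. So it is zero or a
Harder--Narasimhan step, and by induction it is generically a sum of atoms.
The same argument applies to $A\setminus I$. Hence $V^1=V_{I'}$ for some
$I'$. Applying the induction to $V/V^1=e_{A\setminus I'}V$ proves (1).

\smallskip
\noindent{\sl Step 5: subbundles defined over $K$.}
From now on assume a strictly positive flow. Then $V_K$ is semi-stable, by
(1). Suppose that case (ii) occurs, and let any link $t$ move. The right
side of \eqref{eq:key} is zero, and $Q=0$. A linear function which is
bounded below on a lattice vanishes, so
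$\psi_t=\sum_a\phi_{ta}N_a\Phi/n_a$. Composing with $F^*$ gives
$$\psi_tF^*-1=\sum_{a\in A_t}\phi_{ta}\theta_a.$$
The left side has squared norm at least $2g$. By \eqref{eq:eq}, the right
side is a convex combination, with positive coefficients, of vectors of
squared norm $2g$. So the $\theta_a$ with $a\in A_t$ coincide. As the graph
is connected, all the $\theta_a$ coincide, contrary to Step 1. Thus $V_K$
is stable over $K$, and $\End V_K$ is a division algebra.

\smallskip
\noindent{\sl Step 6: proof of {\rm(2)}.}
A sheaf which is stable over $K$ and has endomorphism ring $K$ is
geometrically stable \cite[Lemma 1.5.10]{HL}. Suppose first that some atom
$U_a$ has rank one. Choose $y\in X'(\Bbbk)$ with $h^0(\OO(2y))=1$, which is
possible as $g\ge2$, and a local parameter $\varpi$ at $y$. Near $y$, the
projection $e=e_{\{a\}}$ is a regular idempotent of $V_K$ of rank one.
Define a $K$-linear map
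$$\eta:\End V_K\longrightarrow K,\qquad\eta(\varphi)=\tr(e\varphi)(y).$$

The principal part $1/\varpi$ defines a vector field on the Picard variety
of $U_a$, hence a derivation of $K$. Its Kodaira--Spencer class in
$\Ext^1(V_K,V_K)$ is represented by the principal part $e/\varpi$. A
non-zero $\varphi\in\End V_K$ is an automorphism defined over $K$. So it
extends to this first-order deformation and fixes its class. Therefore
$(\varphi^{-1}e\varphi-e)/\varpi$ is the polar part of a homomorphism
$\xi:V_K\to V_K(y)$. The function $\tr(\wedge^2\xi)$ is a section of
$\OO(2y)$, hence constant. Its coefficient of $\varpi^{-2}$ is
$$\tr\bigl(\wedge^2(\varphi^{-1}e\varphi-e)\bigr)(y)
=\tr(e\varphi^{-1}e\varphi)(y)-1=\eta(\varphi^{-1})\,\eta(\varphi)-1.$$
Hence $\eta(\varphi)\ne0$. So $\eta$ is injective and $\End V_K=K$.

If all atoms have rank two, then $V=F_*C$, where $C$ is glued from line
bundles on $X$ along the same tree, with the same flow. Since $\Bbbk$ is
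perfect, the case just treated applies with $X$ in the role of $X'$. So $C$
is stable, and hence so is $V$.
\end{proof}

To pass from trees to arbitrary graphs, we need certain extensions to be
non-split.

\begin{prop}\label{prop:ext}
Let $V_1,V_2$ be stable bundles of the same slope on $X'$. Let
$V_2\subset V_2^+$ be an inclusion of bundles of colength one at $y$, and
let $\pi:V_1\to V_2^+/V_2$ be a surjection. For general $u\in J'$, the
image of $\pi$ in $\Ext^1(V_1,V_2\otimes u)$ is non-zero.
\end{prop}

\begin{proof}
Let $\PP$ be the Poincar\'e bundle on $X'\times J'$, trivialized along
$\{y\}\times J'$. The open set $J^\circ$ where $V_1\not\cong V_2\otimes u$
has finite complement. Over it $\Hom(V_1,V_2\otimes u)=0$, and the $\Ext^1$
groups form a vector bundle. If the section defined by $\pi$ is zero, then
$\pi$ lifts to a map $V_1\to V_2^+\otimes\PP$ on $X'\times J^\circ$. As
$g\ge2$, this map extends to $X'\times J'$. For $y'\ne y$, the restriction
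of $\PP$ to $\{y'\}\times J'$ is a non-trivial element of $\Pic^0J'$, and
has no sections. So the lift is zero, a contradiction.
\end{proof}

\begin{prop}\label{prop:glue}
Prescribe the ranks and degrees of the atoms, and a non-empty set
$A_t\subset A$ for each link. Suppose that
\begin{equation}\label{eq:hall}
\sum_{a\in I}f(U_a)+\#\{t:A_t\subset I\}<0\qquad(\emptyset\ne I\subsetneq A).
\end{equation}
Then there is a stable glued bundle with these data in which the support of
each link $t$ is contained in $A_t$.
\end{prop}

\begin{proof}
For $I=A$ the left side of \eqref{eq:hall} is zero. The supply--demand
theorem \cite{Ga} says that this equality and the weak form of
\eqref{eq:hall} imply the existence of a flow. Take a vertex of the
polytope of flows. The edges where it is positive form a forest, since
along a cycle it could be perturbed in both directions. Each tree of this
forest carries a strictly positive flow, and gives a glued bundle of slope
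$\mu$. By Proposition~\ref{prop:tree} we obtain stable bundles
$V_1,\dots,V_h$, with all the points $x_t$ distinct. Twist them by general
line bundles of degree zero. In particular they are then pairwise
non-isomorphic.

Call $(t,a)$ an {\em arrow} from $V_i$ to $V_j$ if $i\ne j$, the link $t$
belongs to $V_i$, and $a\in A_t$ is an atom of $V_j$. For each arrow, let
the $a$-th coordinate of $\ell_t$ vary. This gives a family of glued
bundles over an affine space, with fibre $V_0=\bigoplus V_i$ at the origin.
The Kodaira--Spencer class of an arrow lies in $\Ext^1(V_i,V_j)$, and is
non-zero by Proposition~\ref{prop:ext}.

The general member is semi-stable. Suppose that it is not stable. Then some
component of a relative Quot scheme of non-zero proper subsheaves of slope
$\mu$ maps onto the affine space. A point of this component over the origin
is a partial sum $V'$ of the $V_i$, and $\Hom(V',V_0/V')=0$. So the
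completed local ring of the Quot scheme at $V'$ is a quotient of that of
the affine space. The dimensions agree, so the two rings are equal. Thus
$V'$ deforms in every direction, and no arrow leaves $V'$. If $I$ is the
set of atoms of $V'$, every link of $V'$ then has $A_t\subset I$. The left
side of \eqref{eq:hall} is therefore at least $f(V')=0$, a contradiction.
\end{proof}

\section{The Frobenius Strata in Characteristic 2}

\subsection{The dimensions of the strata}
Let $S(\tau)$ be the set of $V\in S_P$ for which the Harder--Narasimhan
filtration of $F^*V$ is a flag of type $\tau$. These sets form a finite
constructible partition of $S_P$. By Corollary~\ref{cor:Z}(3) and (4),
$S(\tau)$ is empty unless $\tau$ is admissible.

The set $S(\tau)$ is the image of the open substack of $Z(\tau)$ where $V$
is stable and the $E_i/E_{i-1}$ are semi-stable bundles. On this substack
$V$ determines the flag, and the automorphisms are the scalars. So if
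$S(\tau)$ is non-empty, it is irreducible of dimension $D(\tau)+1$.

Let $\tau$ be admissible. By Proposition~\ref{prop:row} and
Corollary~\ref{cor:Z}(4), the general point of $Z(\tau)$ has semi-stable
graded pieces. Since $Z(\tau)$ is irreducible, it remains to find one flag
of type $\tau$ with $V$ stable.

For a cell $\alpha=(i,j)$, let $v_\alpha$ be the class on $X'$ whose
pull-back is $\tau_{ij}+\tau_{ji}$ if $i<j$, and $\tau_{ii}$ if $i=j$.
Assign to $\alpha$ exactly $\rk\tau_{ij}$ atoms, of rank two if $i<j$ and
of rank one if $i=j$. Take their degrees so negative that $f(U_a)<0$ and
that their sum is at most $\deg v_\alpha$. Make up the difference by
assigning that many links to $\alpha$. Write $\alpha(a)$ and $\alpha(t)$
for the assigned cells, and put
$$A_t=\{a:\alpha(a)\le\alpha(t)\}.$$
This set is non-empty, since otherwise the cells below $\alpha(t)$ would
sum to a non-zero torsion class, contrary to (A2).

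Given $\emptyset\ne I\subsetneq A$, let $\Lambda$ be the lower set of cells
$\alpha$ such that every atom with $\alpha(a)\le\alpha$ lies in $I$. Put
$v=\sum_{\alpha\in\Lambda}v_\alpha$, a class of rank less than $r$. The
left side of \eqref{eq:hall} equals
$$f(v)+\sum_{a\in I,\ \alpha(a)\notin\Lambda}f(U_a).$$
If $v\ne0$, the first term is negative by (A2). If $v=0$, the second sum is
non-empty. So \eqref{eq:hall} holds, and Proposition~\ref{prop:glue} gives
a stable glued bundle $V$.

We now put a flag on $V$. Let $U_a^+$ be the atom obtained from $U_a$ by
applying $[x_t]$ for all $t$ with $a\in A_t$. Give $U_a$, $U_a^+$ and
$U_a^+/U_a$ the flags $\Delta_{\alpha(a)}$. Let $\E^0\subset\E^+$ be the
direct sums of the first two. For each $k\le l$, the quotient
$E^+_{kl}/E^0_{kl}$ is the $(k,l)$-term of the direct sum of the third.

Give the sheaf $\ell_t$, of length one, the flag $\Delta_{\alpha(t)}$.
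Since $\alpha(a)\le\alpha(t)$ for $a\in A_t$, its $(k,l)$-term is contained
in $E^+_{kl}/E^0_{kl}$. Let $E_k\subset E^+_k$ be the preimage of the sum
of the $k$-th steps of the flags on the $\ell_t$. This is a flag on $V$,
and $E_{kl}$ is the preimage in $E^+_{kl}$ of the sum of their
$(k,l)$-terms. Hence $[E_{kl}]=\sigma_{kl}$, and the flag has type $\tau$.
So $S(\tau)\ne\emptyset$ for every admissible $\tau$, and
Theorem~\ref{thm:2} is proved.

\subsection{The polygons that occur}
Let $V\in S_P$, and let $C$ be a stable quotient of $F^*V$ of slope
$\mu_m$. The adjoint map $V\to F_*C$ is a non-zero map of stable bundles.
So $\mu_m\ge2\mu-\gamma$, and equality forces $V\cong F_*C$, which is case
(b). The bound on $\mu_1$ follows in the same way from \eqref{eq:adj}.
Conversely, in case (b) we have $r_1=r_2=r/2$, and the $F_*C$ with $C$
stable of class $(r_2,d_2)$ lie in $S_P$. They form a family of dimension
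$\gamma r^2/4+1=\dim\M-c(P)$.

Now assume (a). View $P$ as a concave function on $[0,r]$ and put
$$u_s=2\mu s+\gamma\min(s,r-s)-\lfloor P(s)\rfloor.$$
Then $u_0=u_r=0$, and (a) gives $u_s>0$ for $0<s<r$. Consider the
$r\times r$ matrix whose only non-zero entries are
\begin{align*}
Y_s&=\bigl(1,\ 2\mu+\gamma\sgn(r+1-2s)-u_s-u_{r+1-s}\bigr)
&&\text{at }(s,r+1-s),\quad1\le s\le r,\\
T_s&=(0,\ u_s+u_{r-s})&&\text{at }(s+1,r+1-s),\quad0<s<r.
\end{align*}
The degree of $T_s$ is a positive integer, and row $s$ has sum
$(1,\lfloor P(s)\rfloor-\lfloor P(s-1)\rfloor)$. So all entries are
integral. They have the symmetry required of a type. There is one non-zero
diagonal entry, and its degree is even because the total degree is $2d$.

Let $s_i=r_1+\dots+r_i$. Cut the rows and columns at the $s_i$, and let
$\tau$ be the matrix of block sums. It is a type with row sums $(r_i,d_i)$.

We check (A1). An initial segment of row $i$ is the sum over the rows
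$s_{i-1}<s\le s_i$ and the columns $\le r-x$, for some $x$. It is zero if
$x\ge s_i$, and it is the whole row if $x<s_{i-1}$ or $x=0$. Otherwise it
has rank $s_i-x$ and degree
$$P(s_i)-\lfloor P(x)\rfloor-\deg T_x\le P(s_i)-P(x)=\mu_i(s_i-x).$$

We check (A2). Evaluate $\deg-2\mu\rk$ on the sum over a symmetric lower
set. The terms $\gamma\sgn(r+1-2s)$ cancel by symmetry. If the set contains
$T_s$, it contains $Y_s$ and $Y_{s+1}$, whose terms $-u_s$ and $-u_{r-s}$
cancel $\deg T_s$. So the total is $\le0$. It is zero only if each $Y_s$ in
the set is accompanied by its neighbours $T_{s-1}$ and $T_s$, whenever
these exist. The set then contains all the non-zero entries or none. Thus
$\tau$ is admissible, and $S_P\ne\emptyset$ by Theorem~\ref{thm:2}.

It remains to compute the codimension of $S(\tau)$. For $k\le l$, consider
the map $E_k\to(E/E_l)\otimes\Omega$ induced by $\nabla$. Its kernel has
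class $\sigma_{kl}$, and its cokernel has the class of
$\sum_{i>l,\,j>k}\tau_{ij}$ twisted by $\Omega$. For our $\tau$ it is
therefore injective if $s_k+s_l\le r$, and surjective otherwise. These
conditions are open and determine the type. So $S(\tau)$ is open in $S_P$.

Let $\mathfrak p\subset\mathcal End\,E$ be the sheaf of endomorphisms
preserving the flag, and $\mathfrak n$ the sheaf of those lowering it. We
claim that at every point of $S(\tau)$ the map
$$H^1(\mathcal End\,V)\longrightarrow H^1(\mathcal End\,E/\mathfrak p)$$
is onto. Its Serre dual is given by the Cartier operator, whose kernel on
$F_*\Omega$ is the line bundle $B_1$ of locally exact forms. So the kernel
of the dual map consists of the Higgs fields $\varphi:V\to V\otimes B_1$
with $F^*\varphi\in H^0(\mathfrak n\otimes\Omega)$. After trivializing
$B_1$ locally, $F^*\varphi$ commutes with $\partial$. Hence it maps
$E_{kl}$ into $E_{k-1,l-1}$. If $\rk\tau_{kl}>0$, then $s_{k-1}+s_{l-1}<r$,
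so $E_{k-1,l-1}=0$. These $E_{kl}$ generate $E$ over $\D$ at the generic
point. Thus $\varphi=0$, as claimed.

So at these points the map $F^*$ between the stacks of bundles is
transverse to the Harder--Narasimhan stratum of $P$, which has codimension
$c(P)$. The closure of $S(\tau)$ in $S_P$ is therefore a component of
codimension $c(P)$. The proof of Theorem~\ref{thm:1} is complete.

\subsection{The components of the destabilized locus}
Let $m=2$ and $S_P\ne\emptyset$. By Proposition~\ref{prop:two}, the flags
with $V$ stable and $[E_1]=(r_1,d_1)$ form an irreducible stack of
dimension $\gamma r^2-c(P)$. It is proper over the stack of stable bundles,
and the Harder--Narasimhan flags form a non-empty open substack. This gives
the first part of Theorem~\ref{thm:3}.

Put $h=\deg-2\mu\rk$. Let $P_s$ be the polygon with two sides and
$(r_1,d_1)=(s,\lfloor2s\mu\rfloor+1)$, and let
$\eta=h(r_1,d_1)\in(0,1]$. Condition (a) for $P_s$ reads
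$\eta<\gamma\min(s,r-s)$. It fails only if $g=2$, $s\in\{1,r-1\}$ and
$r\mid2d$. If moreover $r=2$, then (b) holds. If $r\ge3$, a point of $\M_s$
would give a line subsheaf or quotient of $F^*V$ with $|h|\ge\gamma$. By
adjunction and stability this forces $V\cong F_*L$ with $L$ a line bundle,
which is impossible. In all other cases $\M_s$ is the closure of
$S_{P_s}$, and is irreducible of the stated codimension.

It remains to show that a general $V\in\M_s$ lies in no other $\M_t$. By
duality we may assume $2s\le r$. Write $0\to E_1\to F^*V\to R\to0$, with
$E_1$ and $R$ semi-stable. By Proposition~\ref{prop:two}, $W_1=0$. By
Corollary~\ref{cor:Z}(4), the inequality \eqref{eq:star} applies to $E_1$,
which has one graded piece. It also applies to $R$, which has the two
pieces $E_1\otimes\Omega^{-1}$ and $F^*W_2$. Only finitely many classes of
subsheaves arise below, as their degrees are bounded from below.

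Suppose $T\subset F^*V$ has rank $t\ne s$ and $h(T)>0$. Every subsheaf of
$R$ has $h\le0$, so $h(T\cap E_1)>0$. If $a=\rk(T\cap E_1)$, then
\eqref{eq:star} gives
$$a\eta-s\,h(T\cap E_1)\ge\gamma a(s-a),$$
which forces $a=s$. So the image of $T$ in $R$ has rank strictly between
$0$ and $r-s$, and has $h>-\eta\ge-1$.

Among the subsheaves of $R$ with rank in this range, choose $R'$ maximizing
$h$. Then all subsheaves of $R''$ have $h\le0$, and all quotients of $R'$
have $h>-1$. If $\rho>0$, the left side of \eqref{eq:star} is therefore
less than $\rho$, which is impossible. So $\rho=0$, and $R'$ is the
saturation of $E_1\otimes\Omega^{-1}$. Then $W_2$ has positive rank, and
being general it is locally free. Hence $R'=E_1\otimes\Omega^{-1}$, and
$h(R')=\eta-2\gamma s\le-\eta$. This contradiction finishes the proof of
Theorem~\ref{thm:3}.

\subsection{Two examples}\label{sec:ex}
Let $r=4$ and $d=1$, and let $P$ have the sides $(1,\gamma)$, $(2,1)$,
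$(1,1-\gamma)$. The open piece of $S_P$ found above has dimension
$5\gamma+4$. The type
$$\begin{pmatrix}0&(1,\gamma)&0\\(1,-\gamma)&0&(1,1+\gamma)\\
0&(1,1-\gamma)&0\end{pmatrix}$$
is also admissible, and gives a different piece, of dimension $6\gamma+3$.
So $S_P$ is reducible for all $g\ge2$, and for $g\ge3$ its dimension
exceeds the expected one.

Finally, consider a curve of genus $g\ge3$ in odd characteristic $p$. Take
$d=0$ and $r=p+2$, and the polygon with $p$ sides, of ranks
$2,1,\dots,1,2$ and slopes
$$(p-1)\gamma-\tfrac12,\quad(p-3)\gamma,\quad\dots,\quad-(p-3)\gamma,\quad
\tfrac12-(p-1)\gamma.$$
It satisfies $|\mu_i|<(p-1)\gamma$, the analogue of (a). It also satisfies
the usual bound $\mu_i-\mu_{i+1}\le2\gamma$. Suppose that it occurs for a
stable $V$, and let $C$ be the last graded piece. Then $F_*C$ is stable of
rank $2p$ and degree 1 \cite{Su}. So the image of $V\to F_*C$ has degree
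zero, and the map is injective. The canonical filtration of $F^*F_*C$
induces on $F^*V$ graded pieces $C^i\otimes\Omega^i$ with
$C\supset C^0\supset\dots\supset C^{p-1}$ \cite{Su}. Their ranks are
non-increasing, at most 2, and have sum $p+2$. Hence
$$0=\deg F^*V\le\sum_i\rk C^i\bigl(\tfrac12+(2i-p+1)\gamma\bigr)
\le\frac{p+2}2-(2p-4)\gamma<0.$$
So this polygon does not occur.

\end{document}
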